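\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\lt}{\lambda_p^T}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\emptyset}{\varnothing}
\let\leq\leqslant
\let\geq\geqslant

\title{An asymptotic form of the $(p,1)$-total labelling conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $(p,1)$-total labelling of a graph $G$ assigns non-negative integers to its
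vertices and edges so that adjacent vertices get distinct values, adjacent edges
get distinct values, and every edge differs from each of its ends by at
least~$p$. Let $\lt(G)$ be the smallest possible maximum value. Havet and Yu
conjectured that $\lt(G)\leq \Delta(G)+2p-1$, which for $p=1$ is the Total
Colouring Conjecture.

We prove that $\lt(G)\leq \Delta(G)+2p+O(p^{0.999})$ for every graph $G$ and
every $p\geq 1$, with an absolute implied constant. Thus the maximum of
$\lt(G)-\Delta(G)$ over all graphs is $(2+o(1))p$, as the conjecture predicts.
Along the way, we give a short deterministic proof that
$\lt(G)\leq\Delta(G)+11p-5$.
\end{abstract}

\maketitle

\section{Introduction}

The Total Colouring Conjecture of Behzad~\cite{behzad} and Vizing~\cite{vizing}
states that $\Delta(G)+2$ colours suffice to colour the vertices and edges of a
graph $G$ so that adjacent or incident elements get distinct colours. Motivated
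by channel assignment, Havet and Yu~\cite{havetyu} introduced a version in which
edges must be well separated from their ends. For an integer $p\geq1$, a
\emph{$(p,1)$-total labelling} of $G$ is a map
$f\colon V(G)\cup E(G)\to\{0,1,2,\dots\}$ that is a proper colouring on $V(G)$,
is a proper edge colouring on $E(G)$, and satisfies $|f(v)-f(e)|\geq p$ whenever
$v$ is an end of $e$. The \emph{$(p,1)$-total number} $\lt(G)$ is the minimum of
$\max f$ over all such maps.

\begin{conjecture}[Havet and Yu~\cite{havetyu}]\label{conj:hy}
For every $p\geq 1$, every graph $G$ satisfies
\[ \lt(G)\leq \Delta(G)+2p-1. \]
\end{conjecture}

The term $2p$ is needed. In a labelling of $K_m$ with $m\geq 2p-1$ and maximum
value $\lambda$, some vertex has its label in $[p-1,\lambda-p+1]$. Its edges
must avoid $2p-1$ of the values $0,\dots,\lambda$, and so
\begin{equation}\label{eq:lower}
\lt(K_m)\geq\Delta(K_m)+2p-2 .
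\end{equation}

Havet and Yu proved that $\lt(G)\leq 2\Delta(G)+p-1$, which settles the case
$p\geq\Delta(G)$, and they verified their conjecture for complete graphs. Much
of the later work concerns sparse classes, such as planar graphs or graphs of
small maximum average degree~\cite{bazzaro,montassier}. For $p=1$ and large
$\Delta(G)$, Molloy and Reed~\cite{molloyreedtotal} obtained the bound
$\Delta(G)+10^{26}$, and a recent preprint~\cite{multi} proves the exact bound.

For general $p$ and $G$, one can label the vertices first and then colour the
edges from lists. Each edge loses at most $4p-2$ values, so
$\lt(G)\leq\chi'_\ell(G)+4p-3$, where $\chi'_\ell$ is the list chromatic index.
With Kahn's theorem~\cite{kahn}, this gives $\Delta+4p+o(\Delta)$. However, no
bound on $\chi'_\ell$ can bring the coefficient of $p$ below $4$ in this
argument. Our main result gives the conjectured coefficient, with an error term
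that does not depend on the graph.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that, for every $p\geq1$, every graph $G$
satisfies
\[ \lt(G)\leq \Delta(G)+2p+Ap^{0.999}. \]
\end{theorem}

Together with~\eqref{eq:lower}, this settles the asymptotic form of
Conjecture~\ref{conj:hy}.

\begin{corollary}
As $p\to\infty$, we have $\max_G\big(\lt(G)-\Delta(G)\big)=(2+o(1))p$, where the
maximum is taken over all graphs.
\end{corollary}

We do not prove the exact bound of Conjecture~\ref{conj:hy}. The exponent
$0.999$ is chosen to keep the computations simple.

In Section~\ref{sec:large}, we blow up a labelling of a complete graph to obtain
the following bound, which implies Theorem~\ref{thm:main} when
$p\geq\Delta^{3/4}$.

\begin{proposition}\label{prop:large}
Every graph $G$ with maximum degree $\Delta\geq 2$ satisfies
$\lt(G)\leq\Delta+2p+O(\Delta^{2/3}\log\Delta)$.
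\end{proposition}

In Section~\ref{sec:interval}, we use alternating paths to make an edge
colouring avoid a prescribed interval at every vertex, at a cost linear in the
length of the intervals. This has the following consequence, which covers
bounded $p$.

\begin{theorem}\label{thm:linear}
For every $p\geq 1$, every graph $G$ satisfies $\lt(G)\leq\Delta(G)+11p-5$.
\end{theorem}

Sections~\ref{sec:random} and~\ref{sec:holes} treat the remaining range. As in
work on total colouring by McDiarmid and Reed~\cite{mcdiarmidreed} and by Molloy
and Reed~\cite{molloyreedtotal}, we fix an edge colouring, label the vertices at
random, and uncolour the edges that are in conflict with an end. A typical
vertex loses about $2p$ edges because of its own label, and $2p$ more because of
the labels of its neighbours. A loss of the second kind leaves a \emph{hole}: a
colour that is now missing at the vertex and that it could usually still use. We
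fill most holes in pairs, using edges set aside at the start, and we spread the
others evenly over the graph.

Two features of the problem require care. First, $p$ may be much smaller than
$\log\Delta$, so the number of holes at a single vertex is not concentrated well
enough for the Local Lemma. Second, there are barely more than $\Delta$ labels,
so the last vertices to be labelled may have almost no choice. We deal with the
first point through the theorems of Haxell and Rado. For the second, we use a
labelling procedure that is both local and symmetric in the labels. Symmetry
provides concentration, and locality allows us to apply the Local Lemma.

Theorem~\ref{thm:main} is derived in Section~\ref{sec:main}, and
Section~\ref{sec:further} discusses the remaining gap.

\section{Preliminaries}

\subsection{Notation and classical results}

Graphs are finite and simple, logarithms are natural, and all constants implied
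by $O$, $\Omega$ and $\Theta$ are absolute. We speak of \emph{labels} on
vertices and of \emph{colours} on edges. All edge colourings, partial or not,
are proper.

We use Vizing's theorem, that a graph of maximum degree $m$ has an edge
colouring with $m+1$ colours, and Petersen's theorem, that a regular graph of
even degree decomposes into $2$-factors. We also need two results on
transversals.

\begin{theorem}[Haxell~\cite{haxell}]\label{thm:haxell}
Suppose that the vertices of a graph with maximum degree at most $m$, where
$m>0$, are partitioned into sets of size at least $2m$. Then some independent
set meets all of these sets.
\end{theorem}

\begin{lemma}\label{lem:rado}
Let $F$ be a graph with maximum degree at most $m$, and let $\mathcal Y$ be a
partition of $V(F)$. Then $F$ has a matching that leaves at most
\[ 1+\sum_{x\in Y}\Big(1-\frac{d_F(x)}{m+1}\Big) \]
vertices uncovered in each $Y\in\mathcal Y$.
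\end{lemma}

\begin{proof}
The sets of vertices that can be covered by a matching are the independent sets
of a matroid~\cite{edmondsfulkerson}. Averaging over the colour classes given by
Vizing's theorem shows that every $X\subseteq V(F)$ has rank at least
$\omega(X)=\sum_{x\in X}d_F(x)/(m+1)$. Consider the family in which each
$Y\in\mathcal Y$ is repeated $\lfloor\omega(Y)\rfloor$ times. The union of any
$j$ of its members has rank at least $j$. By Rado's theorem~\cite{rado}, the
family has a system of distinct representatives that is independent in the
matroid. A matching covering these representatives is as required.
\end{proof}

\subsection{Probabilistic tools}

We refer to~\cite{molloyreedbook} for the Chernoff bounds and for the following
lemma.

\begin{lemma}[Lov\'asz Local Lemma]\label{lem:lll}
Consider finitely many events, each of probability at most $x$ and each mutually
independent of all but at most $m$ of the others. If $ex(m+1)\leq1$, then with
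positive probability none of them occurs.
\end{lemma}

Suppose that indicator variables are revealed one at a time, and that the $j$th
equals $1$ with conditional probability at most a fixed number $x_j$, whatever
the past. Their sum is then stochastically dominated by a sum of independent
indicators with means $x_j$. We apply upper-tail Chernoff bounds in this setting
without further comment.

The last tool goes back to Maurey~\cite{maurey}. It follows from Azuma's
inequality by revealing the values of the permutation one at a time.

\begin{lemma}\label{lem:perm}
Let $Z$ be a real function on the permutations of an $n$-element set, which
changes by at most $c$ when two values of the permutation are exchanged. For a
uniformly random permutation and every $t>0$,
\[ \PP(Z\geq\EE(Z)+t)\leq\exp\Big(-\frac{t^2}{2nc^2}\Big). \]
\end{lemma}

\section{A short proof for large \texorpdfstring{$p$}{p}}\label{sec:large}

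We blow up a cyclic labelling of a complete graph, of the kind used by Havet and
Yu~\cite{havetyu}.

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Since $\lt(G)\leq2\Delta+p-1$, we may assume that $\Delta$ is large. Let
$m=\lceil\Delta^{1/3}\rceil$ and
$\ell=\lceil\Delta/m+\Delta^{1/3}\log\Delta\rceil$. Place each vertex
independently and uniformly in one of $U_0,\dots,U_{m-1}$. A given vertex has at
least $\ell$ neighbours in a given part with probability
$\exp(-\Omega(\log^2\Delta))$. By Lemma~\ref{lem:lll}, there is a partition in
which this never happens.

Let $a=\lceil p/\ell\rceil+1$ and $N=m+2a-1$. For $0\leq j<N$, let
$J_j=\{j\ell,\dots,j\ell+\ell-1\}$. Label $G[U_j]$ greedily from $J_j$. For
$j\leq j'$, use Vizing's theorem to colour the edges between $U_j$ and $U_{j'}$
(inside $U_j$ if $j=j'$) from $J_{(j+j'+a)\bmod N}$.

At a vertex of $U_j$, distinct parts $U_{j'}$ correspond to distinct intervals,
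so the edge colouring is proper. The index $(j+j'+a)\bmod N$ differs from $j$ by
$j'+a$ or by $N-j'-a$, and both are at least $a$. Hence every edge differs from
its ends by at least $(a-1)\ell\geq p$. All values are smaller than
$N\ell\leq m\ell+2p+3\ell=\Delta+2p+O(\Delta^{2/3}\log\Delta)$.
\end{proof}

\section{Avoiding an interval of colours at each vertex}\label{sec:interval}

Suppose that each vertex of a graph \emph{forbids} some colours. A partial edge
colouring is \emph{valid} if no edge has a colour forbidden by one of its ends.

\begin{lemma}\label{lem:one}
Let $G$ have an edge colouring with colours from a set $C$, and suppose that
each vertex forbids at most one colour of $C$. Then $G$ has a valid partial edge
colouring from $C$ in which each vertex is incident with at most five uncoloured
edges.
\end{lemma}

\begin{proof}
Starting from the given colouring, we treat the vertices that forbid a colour
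one at a time. The vertices forbidding a given colour $i$ are treated
consecutively, in \emph{phase $i$}. Uncoloured edges are oriented and called
\emph{arcs}. We maintain that untreated vertices have out-degree $0$, and that
each treated vertex has out-degree at most $1$ and no edge of the colour it
forbids.

Let $S$ be the set of vertices forbidding $i$, and let $v\in S$ be the next
vertex. We may assume that $v$ has an edge of colour $i$. An arc is
\emph{usable} if its tail is not in $S$. A vertex is a \emph{stop} if it belongs
to $S$ or if at most one usable arc enters it.

We build a list of distinct edges $v_jw_j$ of colour $i$, starting with the one
at $v_0=v$. Suppose that $t$ edges are listed and that no $w_j$ is a stop. At
least $2t$ usable arcs enter the vertices $w_j$. Their tails are distinct and
different from $v$, so one of these arcs has its tail $u$ outside the listed
edges. If $u$ has an edge of colour $i$, we list it as $v_tw_t$ with $v_t=u$. We
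halt when $u$ has no such edge, or when some $w_j$ is a stop.

Tracing back and renumbering, we find a path $v_0,w_0,v_1,w_1,\dots$ in which
each $v_jw_j$ has colour $i$ and each $v_{j+1}w_j$ is a usable arc whose head
$w_j$ is not a stop. It ends either at some $v_m$ with no edge of colour $i$, or
at a stop $w_m$. Give colour $i$ to the arcs of the path, and turn each $v_jw_j$
into an arc from $v_j$ to $w_j$. The colouring remains proper, and no newly
coloured edge meets $S$. Only the out-degree of $v$ increases, so the invariants
are preserved. An in-degree can increase only at the final stop $w_m$, and only
by one.

It remains to bound the in-degrees. In phase $i$, no vertex of $S$ receives a
new edge of colour $i$. Thus a vertex of $S$ is the final stop at most once in
this phase. Moreover, every arc with tail in $S$ had colour $i$ when the phase
began, so at most one such arc enters any vertex. A final stop outside $S$
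therefore has in-degree at most $3$ after the exchange. As each vertex belongs
to $S$ in at most one phase, no in-degree ever exceeds $4$.
\end{proof}

\begin{corollary}\label{cor:interval}
Let $G$ have maximum degree at most $m$, and let $c_0,\dots,c_m$ be distinct
colours. Suppose that the indices of the colours forbidden by any one vertex lie
in a set of $t$ consecutive integers. Then $G$ has a valid edge colouring that
uses $c_0,\dots,c_m$ and $5t+1$ further colours, forbidden by no vertex.
\end{corollary}

\begin{proof}
Colour the edges with $c_0,\dots,c_m$ by Vizing's theorem. Group the colours
according to their index modulo $t$, and apply Lemma~\ref{lem:one} to the
subgraph formed by each group. The uncoloured edges form a graph of maximum
degree at most $5t$, to which we apply Vizing's theorem again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\Delta=\Delta(G)$, and label the vertices greedily from $0,\dots,\Delta$.
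Let each vertex forbid the integers at distance less than $p$ from its label.
Apply Corollary~\ref{cor:interval} with $t=2p-1$, the colours $0,\dots,\Delta$,
and the further colours $\Delta+p,\dots,\Delta+11p-5$.
\end{proof}

\section{Labelling the vertices at random}\label{sec:random}

In this section and the next, $p$ is sufficiently large, $\Delta$ is an even
integer with $p\leq\Delta^{3/4}$, and $G$ is a $\Delta$-regular graph with
vertex set $V$.

\subsection{The setting}

Define
\begin{gather*}
k=\lfloor p^{1/1000}\rfloor,\qquad g=k^7,\qquad h=2g+1,\qquad
b=\lceil p/g\rceil,\qquad q=hb,\\
n=\lceil(\Delta+1)/b\rceil,\qquad L=(n+g)b,\qquad K=\lceil\Delta^{1/100}\rceil .
\end{gather*}
These parameters satisfy
\begin{equation}\label{eq:params}
q=2p+O(p/k),\qquad \Delta<nb\leq L\leq\Delta+q,\qquad k^{12}\leq K,\qquad
n\geq\Delta^{1/4}\geq K^{24}.
\end{equation}

The labels are $0,\dots,nb-1$. For $0\leq a<n$, \emph{block $a$} consists of the
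labels $ab,\dots,ab+b-1$. For a colour $i\geq0$, let $I(i)$ be the set of blocks
$a$ with $|a-\lfloor i/b\rfloor|\leq g$, so that $|I(i)|\leq h$. A labelled
vertex \emph{forbids} $i$ if its label lies in a block of $I(i)$. The colours
forbidden by a vertex form an interval of at most $q$ integers, all smaller than
$L$. As $gb\geq p$, they include every colour at distance less than $p$ from its
label.

Let $C$ be the set of integers in $[0,L)$ that are not divisible by $k$. Let $D$
be the least even integer with $D\geq\Delta-|C|+1$, so that
$D=(1+o(1))\Delta/k$. Put
\[ d=2\lceil n/k^3\rceil,\qquad s=\lfloor D/d\rfloor,\qquad \mu=dh/n . \]
By Petersen's theorem, $G$ has a $D$-regular spanning subgraph $R$, and $R$ has
edge-disjoint $d$-regular spanning subgraphs $R_0,\dots,R_{s-1}$. We write
$N_r(x)$ for the neighbourhood of $x$ in $R_r$, and we let
$C_r=\{i\in C: i\equiv r \pmod s\}$. We have
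\begin{equation}\label{eq:params2}
d\geq K^{23},\qquad \mu=\Theta(k^4),\qquad s=\Theta(k^2b)=\Theta(p/k^5),\qquad
|C_r|=O(kd).
\end{equation}
An interval of length $O(q)$ contains $O(k^5)$ colours of $C_r$. In particular,
a vertex forbids at most $K$ of them.

By Vizing's theorem, we can fix an edge colouring of $G-E(R)$ from $C$. At most
two colours of $C$ are missing at any vertex. For each vertex and each colour
missing at it, attach a pendant edge of that colour, leading to a new vertex.
Call the resulting graph $G^+$; distances are measured in $G^+$. The new
vertices will also get labels. They have no neighbours in $G$, and we put
$N_r(x)=\emptyset$ for each new vertex $x$.

For $w\in V$ and $i\in C$, let $M_i(w)$ be the other end of the edge of colour
$i$ at $w$. It is injective in $w$ for fixed $i$, and in $i$ for fixed $w$.
Given a labelling of the vertices, possibly partial, define
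\[ H_i=\{w\in V: M_i(w)\text{ forbids }i\}. \]
A pair $(w,i)$ with $w\in H_i$ is a \emph{hole}. Finally, for $y\in V$ and
$0\leq r<s$, let
\[ \Pi(y,r)=\{(w,i): i\in C_r,\ w\in N_r(M_i(y))\}. \]
The holes in $\Pi(y,r)$ are those that may later be moved to $y$. The aim of
this section is the following result.

\begin{proposition}\label{prop:labels}
There are a labelling of $V(G^+)$ that is proper on $G$, and pairwise
edge-disjoint graphs $F_i$ $(i\in C)$, such that the following hold for all
$y\in V$, $0\leq r<s$ and $i\in C_r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{p:sparse} At most $2K^2$ vertices of $N_r(y)$ forbid $i$, and at
most $2K^2$ belong to $H_i$. Also, $y\in H_j$ for at most $2K^2$ colours
$j\in C_r$.
\item\label{p:graph} The graph $F_i$ is a subgraph of $R_r$ with vertex set
$H_i$ and maximum degree at most $(1+1/k)\mu$. Its vertices that forbid $i$ are
isolated.
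\item\label{p:count} The set $\Pi(y,r)$ contains $O(k^5d)$ holes. Only $O(k^4d)$
of them are \emph{weak}, where $(w,j)$ is weak if $w$ has degree less than
$(1-32/k)\mu$ in $F_j$.
\end{enumerate}
\end{proposition}

\subsection{The procedure}

A \emph{test set} is a set of the form $N_r(x)$, $M_i(N_r(x))$ or
$\{M_j(x):j\in C_r\}$, where $x\in V$ and $i\in C_r$. By~\eqref{eq:params2}, it
has at most $\min(n,\Delta)$ elements.

We first decide when each vertex is labelled. Let $u_t=(1-1/k)^t$, and let $T$
be the least integer with $u_T\Delta\leq K$. Then $T=O(k\log\Delta)$ and
$u_T\Delta\geq K/2$. We partition $V(G^+)$ into $V_1,\dots,V_T,V_*$, and call a
vertex \emph{early} if it lies in some $V_t$ with $u_t\geq1/k$. We require the
following for all $1\leq t\leq T$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{s:nbr} In $G$, every vertex has at most $2u_{t-1}\Delta/k$
neighbours in $V_t$, at least $u_t\Delta/2$ neighbours outside
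$V_1\cup\dots\cup V_t$, and at most $2K$ neighbours in $V_*$.
\item\label{s:test} Every test set has at most $2u_{t-1}n+K$ vertices in $V_t$,
and at most $2K$ in $V_*$.
\item\label{s:early} In every test set $N_r(x)$ or $M_i(N_r(x))$, all but at
most $3d/k$ vertices are early.
\end{enumerate}
To obtain such a partition, place each vertex independently in $V_t$ with
probability $u_{t-1}/k$ and in $V_*$ with probability $u_T$. A vertex is then
early with probability at least $1-2/k$. By the Chernoff bounds, each individual
requirement fails with probability at most $\exp(-K^{1/3})$. It is mutually
independent of all but $\Delta^{O(1)}$ others, so Lemma~\ref{lem:lll} applies.
We fix this partition and a linear order of $V(G^+)$.

The labels are chosen in rounds of proposals, as is usual in distributed
colouring (see for instance~\cite{johansson}). In a round, each participating
vertex \emph{proposes} a uniformly random label among those not kept by its
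neighbours in $G$ in previous rounds. Such a label exists because $nb>\Delta$.
The proposal is \emph{rejected} if a smaller neighbour in $G$ proposes the same
label in that round, and is kept otherwise.

For $t=1,\dots,T$ in turn, we run $\rho=\lceil10\log\Delta\rceil$ rounds in
which the unlabelled vertices of $V_t$ participate. Those still unlabelled after
these rounds are called \emph{stragglers}. We then run one round for each class
of a fixed partition of $V_*$ into $2K+1$ sets spanning no edge of $G$. In these
last rounds nothing is rejected. There are at most $3K$ rounds in total, and the
resulting partial labelling is proper on $G$.

We reveal the proposals round by round, following the linear order within a
round. Whether a proposal is rejected is then known as soon as it is revealed.
By~\ref{s:nbr}, conditionally on any past, a proposal of a vertex of $V_t$
satisfies
\begin{equation}\label{eq:spread}
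\PP(\text{it lies in a given block})\leq\frac{2b}{u_t\Delta}\leq\frac{4}{u_tn}
\qquad\text{and}\qquad
\PP(\text{it is rejected})\leq\frac5k .
\end{equation}

\subsection{Analysis of the procedure}

\begin{proof}[Proof of Proposition~\ref{prop:labels}]
We say that an event holds \emph{with overwhelming probability} if it fails with
probability $\exp(-\Omega(K^2))$. This notion is closed under intersections of
$\Delta^{O(1)}$ events. Until the last paragraph of the proof, stragglers are
unlabelled and forbid nothing.

\begin{claim}\label{cl:sparse}
Each of the following holds with overwhelming probability.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a fixed test set $\Gamma$ and fixed sets $I_v$ $(v\in\Gamma)$ of at
most $h$ blocks, at most $K^2$ vertices $v\in\Gamma$ have their label in a block
of $I_v$.
\item At most $K^2$ stragglers lie within distance $3$ of a fixed vertex.
\end{enumerate}
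\end{claim}

\begin{proofclaim}
For (i), count the proposals of vertices $v\in\Gamma$ that lie in a block of
$I_v$. By~\ref{s:test} and~\eqref{eq:spread}, their conditional probabilities
are bounded by fixed numbers with sum at most
\[ \rho\sum_{t=1}^T\Big(2u_{t-1}n\cdot\frac{4h}{u_tn}+K\Big)+2K
=O(kK\log^2\Delta)=o(K^2). \]
The Chernoff bound gives (i). For (ii), by~\eqref{eq:spread}, any $K^2$ given
vertices are all stragglers with probability at most
$(5/k)^{\rho K^2}\leq\Delta^{-10K^2}$. There are at most $\Delta^{4K^2}$ such
sets to consider.
\end{proofclaim}

Call a vertex \emph{prompt} if it is early and its first proposal is kept. Let
$i\in C_r$. A vertex $w\in V$ is \emph{$i$-prompt} if both $w$ and $M_i(w)$ are
prompt. For $w\in N_r(x)$, we say that $w$ is \emph{repeated at $(x,i)$} if
$M_i(w)$ is early and its first proposal lies in the same block as a previously
revealed first proposal of a vertex of $M_i(N_r(x))$. By~\eqref{eq:spread}, this
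has conditional probability at most $4kd/n=O(k^{-2})$ at the moment when
$M_i(w)$ first proposes.

Let $S_i$ be the spanning subgraph of $R_r$ formed by the edges $ww'$ such that
$w$ and $w'$ are $i$-prompt, $w$ is not repeated at $(w',i)$, and $w'$ is not
repeated at $(w,i)$. By construction,
\begin{equation}\label{eq:rainbow}
\text{for each $w\in V$, the labels on $M_i(N_{S_i}(w))$ lie in distinct blocks.}
\end{equation}

\begin{claim}\label{cl:degree}
Let $x\in V$ and $i\in C_r$. With overwhelming probability, all but $O(d/k)$
vertices of $N_r(x)$ have degree at least $(1-30/k)d$ in $S_i$.
\end{claim}

\begin{proofclaim}
Fix $z\in V$. By~\eqref{eq:spread} and the Chernoff bound, with overwhelming
probability each of $N_r(z)$ and $M_i(N_r(z))$ contains at most $10d/k$ early
vertices that are not prompt, and at most $d/k$ vertices are repeated at
$(z,i)$. By~\ref{s:early}, all but $27d/k$ vertices of $N_r(z)$ are then
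$i$-prompt and not repeated at $(z,i)$. We may assume this for all
$z\in N_r(x)\cup\{x\}$.

Call $w$ \emph{stale} if it is repeated at $(w',i)$ for more than $d/k$ vertices
$w'\in N_r(w)$. This is decided by the time $M_i(w)$ has made its first
proposal. By Markov's inequality, it has conditional probability $O(1/k)$ just
before that proposal. Hence, with overwhelming probability, $N_r(x)$ contains
$O(d/k)$ stale vertices. A vertex of $N_r(x)$ that is $i$-prompt and not stale
has degree at least $d-28d/k$ in $S_i$.
\end{proofclaim}

Let $F_i^0$ be obtained from $S_i[H_i]$ by deleting every edge that has an end
of degree more than $(1+1/k)\mu$ in $S_i[H_i]$.

\begin{claim}\label{cl:weak}
Let $y\in V$ and $0\leq r<s$. With overwhelming probability, $\Pi(y,r)$ contains
$O(k^5d)$ holes, and only $O(k^4d)$ holes $(w,i)$ such that $w$ has degree less
than $(1-32/k)\mu$ in $F_i^0$.
\end{claim}

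\begin{proofclaim}
Denote these two numbers of holes by $Z_1$ and $Z_2$. A permutation $\sigma$ of
the blocks acts on labels by $ab+j\mapsto\sigma(a)b+j$ for $0\leq j<b$. The
procedure treats all labels alike, so applying $\sigma$ to all proposals
preserves their joint distribution. It also leaves every $S_i$ unchanged. We may
therefore run the procedure, apply an independent uniformly random $\sigma$, and
only then evaluate $Z_1$ and $Z_2$.

By Claims~\ref{cl:sparse} and~\ref{cl:degree}, we may fix a run with the
following properties for every $i\in C_r$ such that $x=M_i(y)$ belongs to $V$:
each block contains the labels of at most $K^2$ vertices of $M_i(N_r(x))$, and
the conclusion of Claim~\ref{cl:degree} holds for $x$ and $i$. From now on only
$\sigma$ is random. Each pair is a hole with probability at most $h/n$, so
$\EE(Z_1)\leq|C_r|\mu=O(k^5d)$.

To bound $\EE(Z_2)$, consider $(w,i)\in\Pi(y,r)$ such that $|I(i)|=h$ and $w$
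has degree at least $(1-30/k)d$ in $S_i$. Condition on $w\in H_i$, which says
that one specified block is mapped into $I(i)$. By~\eqref{eq:rainbow}, the
degree of $w$ in $S_i[H_i]$ is then a hypergeometric variable, possibly
increased by one. This variable has mean between $(1-30/k)\mu-2$ and $\mu$, and
variance at most $\mu$. By Chebyshev's inequality, the degree lies between
$(1-31/k)\mu$ and $(1+1/k)\mu$, except with probability $O(k^2/\mu)=O(k^{-2})$.

By~\eqref{eq:rainbow} again, all but at most one of the neighbours $w'$ of $w$
in $S_i$ belong to $H_i$ with conditional probability at most $h/n$.
Conditioning on $w,w'\in H_i$ specifies at most two blocks. The degree of $w'$
in $S_i[H_i]$ is then at most two plus a hypergeometric variable of mean at most
$\mu$, so it exceeds $(1+1/k)\mu$ with probability $O(k^{-2})$. Thus, given
$w\in H_i$, the expected number of neighbours of $w$ in $S_i[H_i]$ with such a
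large degree is at most $1+O(\mu/k^2)$. By Markov's inequality, there are at
most $\mu/k$ of them, except with probability $O(1/k)$.

It follows that $(w,i)$ contributes to $Z_2$ with probability $O(h/(kn))$. We
have excluded $O(k^5)$ colours $i\in C_r$ with $|I(i)|<h$, and $O(d/k)$ vertices
$w$ for each other colour. Therefore
\[ \EE(Z_2)=O(|C_r|\mu/k+k^5\mu)=O(k^4d). \]

For every $\sigma$, a colour $i$ contributes at most $hK^2\leq K^3$ to $Z_1$ or
$Z_2$, and its contribution depends only on $\sigma^{-1}(I(i))$. Exchanging two
values of $\sigma$ changes this set for at most $2K$ colours of $C_r$. We apply
Lemma~\ref{lem:perm} with $c=2K^4$ and $t=d\geq n/K$. Each of $Z_1$ and $Z_2$
exceeds its mean by $d$ with probability at most
$\exp(-n/(8K^{10}))\leq\exp(-K^2)$.
\end{proofclaim}

An edge of $F_i^0$ is \emph{spoiled} if one of its ends forbids $i$, or if it
also belongs to $F_j^0$ for some $j\neq i$. We count spoiled edges through
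disjoint witnesses, following Erd\H{o}s and Tetali~\cite{erdostetali}.

\begin{claim}\label{cl:spoiled}
Let $y\in V$ and $0\leq r<s$. With overwhelming probability, there are at most
$K^8$ holes $(w,i)\in\Pi(y,r)$ such that $w$ meets a spoiled edge of $F_i^0$.
\end{claim}

\begin{proofclaim}
Given $(w,i)\in\Pi(y,r)$ and $w'\in N_r(w)$, we define two kinds of
\emph{witness}, each of which assigns colours to a few vertices. Both kinds
assign $i$ to $M_i(w)$ and $M_i(w')$. A witness of the first kind also assigns
$i$ to one of $w$ and $w'$. A witness of the second kind also assigns a colour
$j\in C_r\setminus\{i\}$ to $M_j(w)$ and $M_j(w')$. A witness \emph{occurs} if
all its vertices are prompt and forbid the colours assigned to them. Every hole
counted in the claim has an occurring witness.

By~\eqref{eq:spread}, witnesses involving $m$ distinct vertices in total occur
simultaneously with probability at most $\beta^m$, where
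$\beta=4kh/n=O(k^5/d)$. Give weight $\beta^m$ to a witness with $m$ vertices,
and recall that $|\Pi(y,r)|=O(kd^2)$.

There are $O(kd^3)$ witnesses of the first kind. Each has three distinct
vertices, since $ww'$ is an edge of $R$. Their total weight is $O(k^{16})$.
There are $O(k^2d^4)$ witnesses of the second kind, so those with four distinct
vertices have total weight $O(k^{22})$. In each remaining witness,
$M_i(w)=M_j(w')$ or $M_j(w)=M_i(w')$. We discard it if $I(i)\cap I(j)=\emptyset$,
since it cannot occur. Given $(w,i)$, this leaves $O(k^5)$ choices for $j$ and
then at most two for $w'$. These witnesses have total weight
$O(k^6d^2\beta^2)=O(k^{16})$.

The total weight $W$ is thus $O(k^{22})=o(K^2)$. The probability that $K^2$
vertex-disjoint witnesses occur is at most $W^{K^2}/(K^2)!\leq\exp(-K^2)$.
Taking a maximal disjoint family, we may assume that some set $U$ of at most
$4K^2$ prompt vertices meets every occurring witness. By Claim~\ref{cl:sparse},
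we may also assume that each $x\in V$ within distance $3$ of $y$ satisfies
$|N_r(x)\cap H_j|\leq K^2$ for all $j\in C_r$, and lies in $H_j$ for at most
$K^2$ colours $j\in C_r$.

Fix $z\in U$, and count the holes $(w,i)\in\Pi(y,r)$ with an occurring witness
containing $z$. If $z$ is assigned $i$, there are at most $K$ choices for $i$
and then $K^2$ for $w$. Otherwise $z$ is assigned a colour $j$, for which there
are at most $K$ choices. This determines the vertex $x\in\{w,w'\}$ with
$M_j(x)=z$. Then $w\in\{x\}\cup(N_r(x)\cap H_j)$, and given $w$ there are at
most $K^2$ choices for $i$. Summing over $z$ gives $O(K^7)$ holes.
\end{proofclaim}

For $y\in V$, let $\mathcal B_y$ be the event that, for some $r$ or $i$, one of
the following fails at $y$: the conclusion of Claim~\ref{cl:sparse}(ii), of
Claim~\ref{cl:weak} or of Claim~\ref{cl:spoiled}, or property~\ref{p:sparse}
with $K^2$ in place of $2K^2$. The claims give
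$\PP(\mathcal B_y)\leq\exp(-\Omega(K^2))$. Let each vertex draw its proposals
from its own independent source of randomness. The event $\mathcal B_y$ is
determined by the proposals within distance $10$ of $y$, and hence by the
sources within distance $3K+10$. It is therefore mutually independent of all but
$\exp(O(K\log\Delta))$ of the other events. By Lemma~\ref{lem:lll}, we can fix a
run in which no $\mathcal B_y$ occurs.

Now label the stragglers greedily, keeping the labelling proper on $G$. By
Claim~\ref{cl:sparse}(ii), each quantity in~\ref{p:sparse} increases by at most
$K^2$, and each $\Pi(y,r)$ gains at most $K^3$ holes. Let $F_i$ be obtained from
$F_i^0$ by deleting the spoiled edges and adding the new vertices of $H_i$ as
isolated vertices. These graphs are edge-disjoint. The ends of their edges are
prompt, and so are not stragglers, which gives~\ref{p:graph}. Finally,
\ref{p:count} follows from Claims~\ref{cl:weak} and~\ref{cl:spoiled}, as
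$K^8+K^3\leq d$.
\end{proof}

\section{Filling the holes}\label{sec:holes}

We keep the notation of Section~\ref{sec:random}, and fix a labelling and graphs
$F_i$ as in Proposition~\ref{prop:labels}. The rest of the argument is
deterministic.

\begin{proposition}\label{prop:fill}
The graph $G$ has a valid partial edge colouring from $C$ in which every vertex
is incident with at least $|C|-q-O(p/k)$ coloured edges.
\end{proposition}

\begin{proof}
In $G^+$, uncolour every edge whose colour is forbidden by one of its ends. Call
a hole $(w,i)$ \emph{open} if $w$ does not forbid $i$. For each open hole
$(w,i)$, we will give colour $i$ to a new edge at $w$. We treat each $r$
separately, using only the colours of $C_r$ and the edges of $R_r$ for new
coloured edges.

Fix $r$. A \emph{move} for an open hole $(w,i)$ with $i\in C_r$ is a triple
$(w,i,x)$ such that $x\in N_r(w)\setminus H_i$, the vertex $x$ does not forbid
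$i$, and $wx$ belongs to no $F_j$. To \emph{perform} it is to uncolour
$xM_i(x)$ and give colour $i$ to $wx$. The \emph{target} of the move is
$M_i(x)$. By~\ref{p:sparse} and~\ref{p:graph}, each open hole has at least
$d-4K^2-4K^2\mu\geq d/2$ moves.

The moves with a given target $y\in V$ belong to distinct holes of $\Pi(y,r)$.
By~\ref{p:count}, we can partition them into \emph{groups} of size at most
$d/10$, with $O(k^4)$ groups for the moves of weak holes and $O(k^5)$ groups for
the others. Two moves \emph{conflict} if they would colour the same edge, would
uncolour the same edge, or lie in the same group.

By~\ref{p:sparse}, at most $4K^2$ moves would colour a given edge, and at most
$4K^2$ would uncolour a given edge. So a move conflicts with at most
$8K^2+d/10\leq d/4$ others. By Theorem~\ref{thm:haxell}, we can select one move
for each open hole so that no two selected moves conflict. The \emph{target of a
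hole} is the target of its selected move. Each $y\in V$ is the target of
$O(k^5)$ holes, of which $O(k^4)$ are weak.

Let $F$ be the graph on the open holes with colours in $C_r$ in which $(w,i)$
and $(w',i)$ are adjacent when $ww'\in E(F_i)$. By~\ref{p:graph}, the degree of
$(w,i)$ in $F$ equals the degree of $w$ in $F_i$. Apply Lemma~\ref{lem:rado}
with $m=\lfloor(1+1/k)\mu\rfloor$, partitioning the holes according to their
targets. A weak hole contributes at most $1$ to the sum in that lemma, and any
other hole contributes $O(1/k)$. We obtain a matching of $F$ such that each
$y\in V$ is the target of only $O(k^4)$ unmatched holes.

For each matched pair $(w,i),(w',i)$, give colour $i$ to $ww'$. For each
unmatched hole, perform its selected move. No edge receives two colours, because
the $F_i$ are edge-disjoint, moves avoid their edges, and selected moves do not
conflict. For each open hole $(w,i)$, the vertex $w$ gains exactly one edge of
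colour $i$. Any other vertex gaining an edge of colour $i$ is the vertex $x$ of
exactly one performed move of that colour, and it loses its former edge of
colour $i$. The colouring is therefore proper, and it is valid by construction.

Once every $r$ has been treated, a vertex $y\in V$ has an edge of colour
$i\in C$ in $G^+$, unless it forbids $i$ or is the target of a performed move of
colour $i$. By~\eqref{eq:params2}, there are at most $q+O(sk^4)=q+O(p/k)$ such
exceptions. At most two edges at $y$ lie outside $G$, and the result follows.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:linear}, we may assume that $p$ is sufficiently large. Let
$\Delta$ be the least even integer with $\Delta\geq\max(2,\Delta(G))$. The graph
$G$ is a subgraph of a $\Delta$-regular graph, and $\lt$ is monotone under
taking subgraphs. We may thus assume that $G$ is $\Delta$-regular.

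\medskip
\noindent\textbf{Case 1:} $p>\Delta^{3/4}$.
\medskip

Here $\Delta^{2/3}\log\Delta=O(p^{8/9}\log p)$, and Proposition~\ref{prop:large}
gives the result.

\medskip
\noindent\textbf{Case 2:} $p\leq\Delta^{3/4}$.
\medskip

Take the labelling of Proposition~\ref{prop:labels} and the partial edge
colouring of Proposition~\ref{prop:fill}. The uncoloured edges form a graph $G'$
with maximum degree at most
\[ m=\Delta-|C|+q+\lceil A'p/k\rceil \]
for some absolute constant $A'>0$. Let $c_0<\dots<c_m$ be the smallest
non-negative integers outside $C$. By~\eqref{eq:params} we have $|C|+m\geq L$,
so
\[ C\cup\{c_0,\dots,c_m\}=\{0,\dots,|C|+m\}, \]
and no vertex forbids a larger colour.

The colours forbidden by a vertex lie in an interval of at most $q$ integers
inside $[0,L)$. In this range, the colours outside $C$ are the multiples of $k$.
Hence Corollary~\ref{cor:interval} applies to $G'$ with $t=\lceil q/k\rceil$ and
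the further colours $|C|+m+1,\dots,|C|+m+5t+1$. This completes a valid edge
colouring of $G$. Each vertex forbids all colours at distance less than $p$ from
its label, so we have a $(p,1)$-total labelling. Its maximum value is at most
\[ |C|+m+5t+1=\Delta+q+O(p/k)=\Delta+2p+O(p^{0.999}). \qedhere \]
\end{proof}

\section{Further research: a bounded error term}\label{sec:further}

The next step towards Conjecture~\ref{conj:hy} would be an error term that
depends on neither $G$ nor $p$.

\begin{problem}\label{prob:constant}
Is there an absolute constant $A$ such that $\lt(G)\leq\Delta(G)+2p+A$ for every
$p\geq1$ and every graph $G$?
\end{problem}

We do not expect that a better choice of parameters in our proof would answer
this question. In $K_{\Delta,\Delta}$, each colour is missing at equally many
vertices on the two sides. If the labels behave like independent uniform
variables and $p$ is much smaller than $\Delta$, then the numbers of vertices
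forbidding a given colour on the two sides typically differ by about $\sqrt p$.
This leaves about $\sqrt p$ unfilled holes per vertex, however the edges are
coloured. Bipartite graphs are easy to label by other means, but a general graph
can contain many loosely attached subgraphs that are close to
$K_{\Delta,\Delta}$. A solution to Problem~\ref{prob:constant} along our lines
would have to balance the labels in all of them at once.

\end{document}
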